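\documentclass[11pt]{article}
\usepackage{amsmath, amssymb, amsthm}
\usepackage{enumerate}
\usepackage[round]{natbib}

\newcommand{\bfe}[1]{\emph{\bfseries#1}}
\newcommand{\SO}{\mathit{SO}}
\newcommand{\SSO}{\mathit{SSO}}

\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}
\theoremstyle{definition}
\newtheorem{example}{Example}

\begin{document}
\title{A Direct Proof of the Characterization\\ of the Selfishness Level}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
  Apt and Sch\"afer characterized the \bfe{selfishness level} of a
  strategic game by the appeal factors of deviations from its stable
  social optima. We give a shorter proof, valid for finite and infinite
  games. Once appeal factors may be infinite, all four parts of the
  theorem can be read off from one identity: the set whose infimum is the
  selfishness level is a union of half-lines, one for each social
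  optimum. No auxiliary lemma is needed. The identity also shows that the
  minimum in the original statement has to be an infimum, and tells when
  it is attained.

  We then give short proofs of the principal applications: the four tight
  bounds for fair cost sharing games and linear congestion games, and the
  infinite selfishness level of Cournot competition, the Tragedy of the
  Commons and Bertrand competition.
\end{abstract}

\begin{flushright}
\emph{Simplify, simplify.}\\ H.~D. Thoreau, \emph{Walden}
\end{flushright}

\section{Introduction}

A joint strategy that is best for a group often fails to be a Nash
equilibrium, because some member can profit at the expense of the rest.
\citet{AS14} proposed to measure this conflict by adding to every payoff
$\alpha$ times the social welfare and asking how large $\alpha$ must be
for some social optimum to become an equilibrium. They called the
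threshold the selfishness level of the game.

Their main theorem expresses the threshold through \emph{appeal factors}.
The appeal factor of a profitable deviation is the gain of the deviating
player divided by the loss in social welfare. As this loss can be zero,
their proof goes in two stages. It first shows that only \emph{stable}
optima can become equilibria, these being the optima at which no division
by zero occurs. It then finds, for a stable optimum, the values of
$\alpha$ for which it does.

The first stage can be dispensed with. If a positive gain divided by a
zero loss is read as $\infty$, one criterion covers all social optima, and
the unstable ones drop out by themselves. The original proof is already
short, and the inequality at the heart of ours is the same as theirs. What
we remove is the structure built around that inequality. The saving in
length is larger in the applications.

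\subsection{Our Contributions}

\begin{enumerate}
\item We prove (in Section~\ref{sec:charac}) all four parts of the
characterization in one paragraph, from the definitions alone.

We make one correction. The original formula takes a minimum over the
stable social optima, and in an infinite game this minimum need not exist.
We prove the formula with an infimum, and show that it is a minimum
precisely when the selfishness level is attained. So the original
statement is recovered in every case in which it is true.

\item We rederive (in Section~\ref{sec:examples}) the applications that
have the longest original proofs; see Table~\ref{tab:summary}.

For each class of congestion games, one linear relation between gain and
loss yields both known bounds. The bound for singleton linear congestion
games turns out not to require symmetry. For the three continuous games it
is no longer necessary to find the stable optima.
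\end{enumerate}

\begin{table}[ht]
\centering
\renewcommand{\arraystretch}{1.2}
\begin{tabular}{|l|l|l|}
\hline
\textbf{Result} & \textbf{Apt and Sch\"afer} & \textbf{Here} \\
\hline\hline
Characterization & Lemma 1, Theorem 4 & Theorem~\ref{thm:char} \\
Level not attained & Theorem 2 & Example~\ref{exa:plus} \\
Fair cost sharing games & Propositions 2, 3 & Proposition~\ref{prop:cs} \\
Linear congestion games & Propositions 4, 5 & Proposition~\ref{prop:lin} \\
Commons, Cournot & Propositions 9, 10 & Proposition~\ref{prop:cournot} \\
Bertrand & Proposition 11 & Proposition~\ref{prop:bertrand} \\
\hline
\end{tabular}
\caption{\label{tab:summary}Results reproved in this paper. The middle
column follows the numbering of arXiv:1105.2432.}
\end{table}

\subsection{Related Work}

Closest to this paper is that of \citet{AS14}. The notions we use, the
results in Table~\ref{tab:summary} and the instances showing that the
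bounds are tight are theirs. We use none of their results as a premise. We
are not aware of an earlier proof of the general characterization other
than theirs.

Related thresholds have been studied since. \citet{WDLL23} consider reward
transfers that make a social optimum dominant and compute the best
transfer by linear programming. \citet{XLBB26} obtain a ratio of gain to
loss as the threshold for symmetric two-player dilemmas with logarithmic
payoffs.

Our tools are standard. That the least $\alpha$ satisfying a family of
inequalities $g \le \alpha \ell$ is the supremum of the ratios $g/\ell$ is
familiar from Lipschitz constants. The potential of a congestion game is
due to \citet{Ros73}. Comparing twice this potential with the social cost
is a known device for linear delays (see, e.g., \citealp{CK05}). The
relations \eqref{eq:cs} and \eqref{eq:lin} below can also be extracted
from the formulas of Apt and Sch\"afer; we reach them without computing
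the appeal factor.

\section{Selfishness Level}
\label{sec:selfish}

We recall the definitions. A \bfe{game} $G$ has players $1, \dots, n$,
where $n \ge 2$, non-empty strategy sets $S_i$ and payoff functions
$p_i : S_1 \times \dots \times S_n \to \mathbb{R}$. It is \bfe{finite} if
all $S_i$ are finite. The \bfe{social welfare} of a joint strategy $s$ is
$SW(s) := \sum_i p_i(s)$. Its maximizers are the \bfe{social optima}; they
form the (possibly empty) set $\SO$.

A \bfe{deviation} from $s$ consists of a player $i$ and a strategy
$s'_i \in S_i$. It leads to the joint strategy $s' := (s'_i, s_{-i})$. Its
\bfe{gain} and \bfe{loss} are
\[
g := p_i(s') - p_i(s) \qquad\text{and}\qquad \ell := SW(s) - SW(s').
\]
The deviation is \bfe{profitable} if $g > 0$, and $s$ is a \bfe{Nash
equilibrium} if no deviation from it is profitable. Games given by costs
$c_i$ are covered by putting $p_i := -c_i$. Then $\ell$ is the increase of
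the \bfe{social cost} $SC := \sum_i c_i$.

For a real $\alpha \ge 0$, the game $G(\alpha)$ has the payoffs
$p_i + \alpha SW$. Its social welfare is $(1 + n\alpha) SW$, so it has the
same social optima as $G$. If one of them is a Nash equilibrium of
$G(\alpha)$, then $G$ is \bfe{$\alpha$-selfish}. The \bfe{selfishness
level} of $G$ is the infimum of all such $\alpha$, with
$\inf \emptyset = \infty$.

Let $s$ be a social optimum, so that $\ell \ge 0$ for every deviation from
$s$. The \bfe{appeal factor} of a profitable deviation is $g/\ell$, which
we read as $\infty$ when $\ell = 0$. Put
\[
\alpha(s) := \sup \{\, g/\ell \mid \text{profitable deviations from $s$} \,\}
\in [0, \infty],
\]
with $\sup \emptyset = 0$. The optimum $s$ is \bfe{stable} if no
profitable deviation from it leads to a social optimum, that is, has
$\ell = 0$. The stable social optima form the set $\SSO$. On this set
$\alpha(s)$ is the quantity defined by Apt and Sch\"afer.

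\section{The Characterization Result}
\label{sec:charac}

\begin{theorem}\label{thm:char}
Let $G$ be a game.
\begin{enumerate}[(i)]
\item The selfishness level of $G$ is finite iff $\alpha(s) < \infty$ for
some stable social optimum $s$.
\item The selfishness level of $G$ equals
$\inf_{s \in \SSO} \alpha(s) = \inf_{s \in \SO} \alpha(s)$. When this is a
finite number $\lambda$, the infimum is a minimum iff $G$ is
$\lambda$-selfish.
\item A finite game has a finite selfishness level iff it has a stable
social optimum. This holds in particular if its social optimum is unique.
\item If $G$ is $\alpha$-selfish, then it is $\beta$-selfish for all
$\beta > \alpha$.
\end{enumerate}
\end{theorem}

\begin{proof}
A social optimum $s$ is a Nash equilibrium of $G(\alpha)$ iff every
deviation from it satisfies $g \le \alpha \ell$. Since $\ell \ge 0$, this
is automatic for $g \le 0$, and for $g > 0$ it says that
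$g/\ell \le \alpha$. Hence
\begin{equation}\label{eq:main}
\{ \alpha \ge 0 \mid \text{$G$ is $\alpha$-selfish} \}
\;=\; \bigcup_{s \in \SO} [\alpha(s), \infty).
\end{equation}
Unstable optima have $\alpha(s) = \infty$ and contribute nothing. Parts
(i), (ii) and (iv) now just say that this union is non-empty iff some left
endpoint is finite, that its infimum is that of the left endpoints and
belongs to it iff it is one of them, and that it is closed upwards. Part
(iii) follows from (i): in a finite game a stable optimum has only
finitely many appeal factors, all finite, and a unique optimum is stable
since a profitable deviation leads away from it.
\end{proof}

In a finite game the infimum in (ii), if finite, is of course a minimum.
In general it is not, whatever the value of the selfishness level.

\begin{example}\label{exa:plus}
\textbf{A level that is not attained}\\
Fix $\lambda \ge 0$. Player 1 chooses $C$ or $D$ and player 2 chooses a
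positive integer $k$. The payoffs are $(0,0)$ at $(C,k)$ and
$(\lambda + \frac1k,\, -1 - \lambda - \frac1k)$ at $(D,k)$. The social
optima are the pairs $(C,k)$. The only profitable deviation from $(C,k)$
is the move to $D$, with $g = \lambda + \frac1k$ and $\ell = 1$. So all
optima are stable, the values $\alpha(C,k) = \lambda + \frac1k$ have no
minimum, and the set \eqref{eq:main} is $(\lambda, \infty)$.
\end{example}

This also reproves Theorem 2 of \citet{AS14}, according to which every
$\lambda \ge 0$ occurs as a selfishness level that is not attained.

\section{Examples}
\label{sec:examples}

By Theorem~\ref{thm:char}~(ii), one social optimum with bounded appeal
factors gives an upper bound on the selfishness level, and an infinite
level amounts to unbounded appeal factors at every social optimum. We use
the first fact for congestion games and the second for continuous games.

\subsection{Potential Games}\label{sec:pot}

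Suppose that a finite game has a real function on joint strategies that
strictly decreases under every profitable deviation. A social optimum that
minimizes this function over $\SO$ is stable, so the selfishness level is
finite. This is the argument of Apt and Sch\"afer for ordinal potential
games.

We need it for \bfe{congestion games}. Here the strategies are subsets of
a finite set $E$ of facilities, $x_e$ is the number of players using $e$
in $s$, and $c_i(s) = \sum_{e \in s_i} d_e(x_e)$ for given delay functions
$d_e$. Let $L$ be the largest size of a strategy. The game is
\bfe{singleton} if all strategies have size one. Rosenthal's potential is
\[
\Phi(s) := \sum_{e \in E} \sum_{k=1}^{x_e} d_e(k).
\]
Removing player $i$ lowers $\Phi(s)$ by exactly $c_i(s)$, so every
deviation has $g = \Phi(s) - \Phi(s')$. Thus a stable social optimum
exists.

In the next two subsections we fix such an optimum $s$ and a profitable
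deviation $s'_i$ from it, so that $g > 0$ and $\ell > 0$. Any bound
$g/\ell \le B$ valid for all these deviations shows that the selfishness
level is at most $\max\{0, B\}$. Note that $g + \ell$ is the increase of
the total cost of the players other than $i$.

\subsection{Fair Cost Sharing Games}

In these games $d_e(x) = c_e/x$ with $c_e \ge 0$, so the social cost is
the sum of $c_e$ over the facilities in use. Let $c_{\min}$ and $c_{\max}$
be the smallest and the largest $c_e$.

\begin{proposition}\label{prop:cs}
The selfishness level of a fair cost sharing game is at most
\begin{enumerate}[(i)]
\item $\max\{0, \frac12 L c_{\max} - 1\}$ if the costs are integers,
\item $\max\{0, \frac12 c_{\max}/c_{\min} - 1\}$ if the game is singleton
and $c_{\min} > 0$.
\end{enumerate}
Both bounds are tight.
\end{proposition}

\begin{proof}
The other players pay more only on the shared facilities that $i$ leaves.
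On each of them they take over his share $c_e/x_e \le \frac12 c_{\max}$.
Hence
\begin{equation}\label{eq:cs}
g + \ell \le \tfrac12 L c_{\max},
\qquad\text{so}\qquad
\frac{g}{\ell} \le \frac{L c_{\max}}{2\ell} - 1.
\end{equation}
In case (i), $\ell$ is a positive integer, so $\ell \ge 1$. In case (ii),
$L = 1$, and the facility that $i$ leaves stays in use because
$g + \ell > 0$. So the positive number $\ell$ is the cost of the facility
he joins, and $\ell \ge c_{\min}$.

For tightness, take $L$ facilities of cost $c_{\max}$, each being the only
option of one player. A further player uses either all of them or a
separate facility of cost $c$, where $0 < c \le c_{\max}$. The first
choice is the unique social optimum, and switching has
$g = \frac12 L c_{\max} - c$ and $\ell = c$. Take $c = 1$ for (i), and
$L = 1$, $c = c_{\min}$ for (ii).
\end{proof}

\subsection{Linear Congestion Games}

Now $d_e(x) = a_e x + b_e$ with $a_e, b_e \ge 0$. Put
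$\Delta_e := a_e + b_e$, and let $\Delta_{\min}$ and $\Delta_{\max}$ be
the extreme values of $\Delta_e$. If some $a_e$ is positive, let
$a_{\min}$ be the least positive one. For facilities with
$a_e + a_{e'} > 0$ the \bfe{discrepancy} is
\[
\delta(e,e') :=
\frac{(2 a_e x_e + b_e) - (2 a_{e'} x_{e'} + b_{e'})}{a_e + a_{e'}}.
\]
Let $\delta_{\max}$ be the largest discrepancy below $1$ that occurs in a
stable social optimum.

\begin{proposition}\label{prop:lin}
The selfishness level of a linear congestion game is at most
\begin{enumerate}[(i)]
\item $\max\{0, \frac12 (L \Delta_{\max} - \Delta_{\min} - 1)\}$ if the
coefficients are integers,
\item $\max\bigl\{0, \frac{\Delta_{\max} - \Delta_{\min}}
{2 (1 - \delta_{\max}) a_{\min}} - \frac12\bigr\}$ if the game is
singleton and some $a_e$ is positive.
\end{enumerate}
Both bounds are tight.
\end{proposition}

Apt and Sch\"afer prove (ii) when all players have the same strategy set,
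using a preliminary estimate of the discrepancies. We need neither the
assumption nor the estimate.

\begin{proof}
We have $2\Phi(s) = \sum_e \bigl(a_e x_e (x_e + 1) + 2 b_e x_e\bigr)$ and
$SC(s) = \sum_e (a_e x_e^2 + b_e x_e)$, so
$2\Phi(s) - SC(s) = \sum_e \Delta_e x_e$. Subtracting the same identity
for $s'$ gives
\begin{equation}\label{eq:lin}
2g + \ell = \sum_{e \in s_i} \Delta_e - \sum_{e \in s'_i} \Delta_e .
\end{equation}
As $g + \ell > 0$, the deviation harms another player. So $s'_i$ contains
a facility with $a_e > 0$, and in particular it is non-empty. Thus
$0 < 2g + \ell \le L\Delta_{\max} - \Delta_{\min}$ and
\[
\frac{g}{\ell} \le \frac{L \Delta_{\max} - \Delta_{\min}}{2 \ell} - \frac12.
\]
In case (i), $\ell \ge 1$. In case (ii), $L = 1$ and player $i$ moves from
some $e$ to some $e'$ with $a_{e'} > 0$, so
\[
\ell = a_{e'} (2x_{e'} + 1) + b_{e'} - a_e (2x_e - 1) - b_e
= (1 - \delta(e,e'))(a_e + a_{e'}).
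\]
Then $\ell > 0$ forces $\delta(e,e') < 1$, whence
$\ell \ge (1 - \delta_{\max}) a_{\min}$.

For the tightness of (i), choose positive integers $L$, $n \ge 2$ and
$\Delta_{\min} \le \Delta_{\max}$ with
$(2n-1)\Delta_{\min} = L\Delta_{\max} + 1$. Let $n-1$ players be confined
to a facility with delay $\Delta_{\min} x$. The last player either joins
them or uses $L$ other facilities with constant delay $\Delta_{\max}$. The
second choice is the unique social optimum, and switching has $\ell = 1$
and
$g = L\Delta_{\max} - n\Delta_{\min}
= \frac12 (L\Delta_{\max} - \Delta_{\min} - 1)$.

For (ii), let $0 \le \delta < 1$ and let two players each choose between a
facility with delay $2 + \delta$ and one with delay $x$. In a social
optimum they choose differently. Only the move to the second facility can
be profitable, and it has $g = \delta$ and $\ell = 1 - \delta$. The level
is therefore $\delta/(1-\delta)$. This equals the bound, as
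$\Delta_{\max} - \Delta_{\min} = 1 + \delta$, $a_{\min} = 1$ and
$\delta_{\max} = \delta$.
\end{proof}

\subsection{Cournot Competition and the Tragedy of the Commons}

Write $t := \sum_j s_j$. In Cournot competition $S_i = [0, \infty)$ and
$p_i(s) = s_i (d - bt)$, where $b, d > 0$. In the Tragedy of the Commons
$S_i = [0,1]$ and $p_i(s) = \max\{0, s_i (1-t)\}$.

\begin{proposition}\label{prop:cournot}
Both games have selfishness level $\infty$.
\end{proposition}

\begin{proof}
In Cournot competition $SW(s) = t(d - bt)$, so the social optima are given
by $t = m := \frac{d}{2b}$. Take any of them. As $n \ge 2$, some player
has $s_i < m$. Raising $s_i$ by $\varepsilon > 0$ has
$g = b\varepsilon (m - s_i - \varepsilon)$ and $\ell = b \varepsilon^2$.
So $g/\ell \to \infty$ as $\varepsilon \to 0$, and $\alpha(s) = \infty$.

The Tragedy of the Commons has the Cournot payoffs with $b = d = 1$ when
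$t \le 1$, and zero payoffs otherwise. Its optima are thus given by
$t = \frac12$, and the same deviations apply for $\varepsilon < \frac12$.
\end{proof}

\subsection{Bertrand Competition}

Two firms choose prices in $[c, \frac{a}{b})$, where $b > 0$ and
$0 < c < \frac{a}{b}$. Put $\pi(x) := (x - c)(a - bx)$. The firm with the
lower price $x$ earns $\pi(x)$ and the other earns nothing. In a tie each
earns $\frac12 \pi(x)$.

\begin{proposition}\label{prop:bertrand}
Bertrand competition has selfishness level $\infty$.
\end{proposition}

\begin{proof}
The social welfare is $\pi(\min\{s_1, s_2\})$. So in every social optimum
$s$ the minimum price is $m := \frac12 (c + \frac{a}{b})$, and some firm
earns at most $\frac12 \pi(m)$. If it charges $m - \varepsilon$ for a
small $\varepsilon > 0$, then
$g \ge \pi(m - \varepsilon) - \frac12 \pi(m)$ and
$\ell = \pi(m) - \pi(m - \varepsilon)$. As $\varepsilon \to 0$, the lower
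bound on $g$ tends to $\frac12 \pi(m) > 0$ while $\ell \to 0$. Hence
$\alpha(s) = \infty$.
\end{proof}

\section{Extensions and Future Research Directions}

\subsection{Extensions}

The proof of Theorem~\ref{thm:char} uses nothing about $SW$ except that
$s$ maximizes it. So the theorem holds for any real function $W$ on joint
strategies, such as $\min_i p_i$. One measures losses by $W$, takes the
maximizers of $W$ as social optima, and calls $G$ $\alpha$-selfish if one
of them is a Nash equilibrium for the payoffs $p_i + \alpha W$.

\subsection{Future Research Directions}

Apt and Sch\"afer ask for the price of stability of $G(\alpha)$ as a
function of $\alpha$. This involves joint strategies that are not optimal,
where losses can be negative. The inequalities $g \le \alpha \ell$ then
bound $\alpha$ from both sides, and the half-lines in \eqref{eq:main}
become closed, possibly empty, intervals. In a finite game the set of
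equilibria of $G(\alpha)$ can therefore change only at the finitely many
ratios $g/\ell$. We do not know whether \eqref{eq:cs} and \eqref{eq:lin}
help to determine the worst case of this function over the two classes of
congestion games.

\end{document}
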